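\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\s}{\sigma}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title[A short proof of algebraic independence]{A short proof of algebraic independence for solutions of linear difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(\phi,\s)$ be a pair of independent shift, $q$-difference, or Mahler operators. Adamczewski, Dreyfus, Hardouin, and Wibmer proved that a series satisfying a linear $\phi$-equation and a series satisfying a linear $\s$-equation are algebraically independent as soon as neither is rational. They derived this from results of Sch\"afke and Singer by means of a parametrized Galois theory. We give a derivation in about three pages of commutative algebra, starting from the rationality theorem of Sch\"afke and Singer alone. It involves no Galois group and no induction on the order of the equations.
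\end{abstract}

\maketitle

\section{Introduction}

Consider a field extension $K\subset F$ and an automorphism $\phi$ of $F$ that maps $K$ onto itself. We write $\Sol_\phi$ for the ring of those $y\in F$ that satisfy some linear $\phi$-equation
\begin{equation}\label{eq: linear}
\phi^n(y)+a_{n-1}\phi^{n-1}(y)+\cdots+a_0y=0\,,\qquad a_0,\ldots,a_{n-1}\in K\,.
\end{equation}
A second automorphism $\s$ gives a second ring $\Sol_\s$, and one may ask how the two rings are related. For independent shift, $q$-difference, or Mahler operators, Sch\"afke and Singer \cite{SS} showed that they meet only in $K$. Adamczewski, Dreyfus, Hardouin, and Wibmer \cite{ADHW} then ruled out every algebraic relation between an element of $\Sol_\phi\setminus K$ and an element of $\Sol_\s\setminus K$.

The purpose of this note is to give a short path from the first result to the second. It rests on one observation: an element of the fraction field of $\Sol_\phi$ lies in $\Sol_\phi$ exactly when its $\phi$-orbit is contained in a finitely generated $K$-subalgebra of that field. Finite generation makes no reference to an operator, so it can be established with $\phi$ and then exploited with $\s$.

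\subsection{Statement of the main result}

We work in the three settings of \cite{ADHW}.

\medskip

\noindent\textbf{Case 2S.} Here $K=\C(x)$ and $F=\C((x^{-1}))$. The operators are $\phi(x)=x+h_1$ and $\s(x)=x+h_2$, with $h_1,h_2\in\C$ linearly independent over $\Z$.

\medskip

\noindent\textbf{Case 2Q.} Here $K=\bigcup_{j\geq1}\C(x^{1/j})$ and $F=\bigcup_{j\geq1}\C((x^{1/j}))$. We fix multiplicatively independent $q_1,q_2\in\C^*$, each with a compatible system of roots. The operators act termwise by $\phi(x^r)=q_1^rx^r$ and $\s(x^r)=q_2^rx^r$ for $r\in\Q$.

\medskip

\noindent\textbf{Case 2M.} The fields are those of Case \textbf{2Q}. The operators act termwise by $\phi(x^r)=x^{p_1r}$ and $\s(x^r)=x^{p_2r}$, with $p_1,p_2\geq2$ multiplicatively independent integers.

\medskip

Apart from textbook facts, the following is the only result that we use without proof.

\begin{thm}[Sch\"afke and Singer]\label{thm: SS}
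In Cases \textbf{2S}, \textbf{2Q}, and \textbf{2M}, one has $\Sol_\phi\cap\Sol_\s=K$.
\end{thm}

\begin{rem}\label{rem: SS}
For Laurent series this is \cite[Corollaries 14--16]{SS}, which was preceded by \cite{BB} in Case \textbf{2Q} and by \cite{AB} in Case \textbf{2M}. The version for Puiseux series follows on taking a suitable $x^{1/j}$ as the variable. In Case \textbf{2Q}, both \cite{SS} and \cite{ADHW} exclude the pairs of algebraic numbers $q_1,q_2$ all of whose conjugates have modulus one. De Shalit and Guti\'errez \cite[Theorem 2]{dSG} proved Theorem \ref{thm: SS} for these pairs too, so we need not exclude them.
\end{rem}

We shall prove \cite[Theorem 1.3]{ADHW}, which reads as follows.

\begin{thm}[Adamczewski, Dreyfus, Hardouin, and Wibmer]\label{thm: main}
In Cases \textbf{2S}, \textbf{2Q}, and \textbf{2M}, suppose that $f\in F$ satisfies a linear $\phi$-equation over $K$ and that $g\in F$ satisfies a linear $\s$-equation over $K$. If $f\notin K$ and $g\notin K$, then $f$ and $g$ are algebraically independent over $K$.
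\end{thm}

The proof in \cite{ADHW} also takes Theorem \ref{thm: SS} as given, together with the classification of compatible systems in \cite[Theorem 13]{SS}. It proceeds by induction on the order of the equation, beginning with a case-by-case study of order one. Its tools are the $\s$-Galois theory of Ovchinnikov and Wibmer \cite{OW} and structure theorems for linear algebraic groups and difference algebraic groups. De Shalit \cite{dS} followed the same plan for elliptic functions. That method also shows that the $\s^j(f)$, $j\geq0$, are algebraically independent over $K$ \cite[Theorem 4.1]{ADHW}. We neither use nor reprove this stronger intermediate statement.

\begin{rem}
The core of our argument, Theorem \ref{thm: transfer}, holds for any two commuting automorphisms that preserve $K$ and have fixed field $\C$. The independence of the parameters is needed only for Theorem \ref{thm: SS}. The question of such an axiomatic treatment was raised in the introduction of \cite{dSG}; see also \cite[Remark 1.4]{ADHW}.
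\end{rem}

\subsection{Application to Mahler functions}

A series in $\C[[x]]$ is called a $p$-Mahler function if it satisfies a linear equation over $\C(x)$ for the operator $x\mapsto x^p$. Since $K\cap\C((x))=\C(x)$ in Cases \textbf{2Q} and \textbf{2M}, Theorem \ref{thm: main} contains the next statement. It was conjectured, for algebraic coefficients, by Loxton and van der Poorten \cite{vdP} and first proved in \cite{ADHW}.

\begin{cor}
If $p_1,p_2\geq 2$ are multiplicatively independent integers, then a nonrational $p_1$-Mahler function and a nonrational $p_2$-Mahler function are algebraically independent over $\C(x)$.
\end{cor}

A second approach to this case is due to Adamczewski and Faverjon \cite{AF1,AF2}. It goes through the values of the functions at algebraic points, by Mahler's method in several variables, and it handles any number of bases. Parts of that method were recently simplified by Nishioka, Tanaka, and Tanuma \cite{NTT}. These works do not treat Cases \textbf{2S} and \textbf{2Q}.

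\subsection{Application to $q$-hypergeometric series}

Basic hypergeometric series with base $q$ satisfy linear equations over $\C(x)$ for the operator $x\mapsto qx$ (see \cite{GR}). We thus recover the other application given in \cite{ADHW}, now without the exclusion described in Remark \ref{rem: SS}.

\begin{cor}
If $q_1,q_2\in\C^*$ are multiplicatively independent, then a nonrational $q_1$-hypergeometric series and a nonrational $q_2$-hypergeometric series are algebraically independent over $\C(x)$.
\end{cor}

\subsection{Organization of the paper}

Section \ref{sec: PV} recalls, with proofs, the construction of Picard-Vessiot rings. Section \ref{sec: aux} contains the finite generation criterion and two known facts about the three cases. Theorem \ref{thm: main} is proved in Section \ref{sec: main}.

\section{Picard-Vessiot rings of linear difference equations}\label{sec: PV}

The material of this section is classical; see \cite[Section 1.1]{vdPS97} and \cite[Section 2]{Wi}.

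\subsection{Notation}

Let $\C\subset K\subset F$ be fields. We call an automorphism $\tau$ of $F$ \emph{admissible} if $\tau(K)=K$ and if its fixed field $F^\tau$ is $\C$. In Sections \ref{sec: PV} and \ref{sec: criterion}, $\tau$ denotes an admissible automorphism.

A \emph{$\tau$-ring} is a commutative $K$-algebra $R$ with a ring automorphism, again written $\tau$, that extends $\tau|_K$. A \emph{$\tau$-ideal} is an ideal $I$ with $\tau(I)=I$. A nonzero $\tau$-ring $R$ is \emph{simple} if it has no $\tau$-ideal besides $0$ and $R$. By Zorn's lemma, every nonzero $\tau$-ring has a simple quotient.

A \emph{$\tau$-module} in $R$ is a finite-dimensional $K$-subspace $V\subset R$ with $\tau(V)\subset V$. As $\tau(V)$ is a $K$-subspace of the same dimension, we then have $\tau(V)=V$. An element is \emph{$\tau$-finite} if it lies in a $\tau$-module or, equivalently, if it satisfies a linear $\tau$-equation over $K$. If $V$ and $W$ are $\tau$-modules, so are $V+W$ and the span of the products $vw$ with $v\in V$ and $w\in W$. Hence the $\tau$-finite elements form a $K$-subalgebra of $R$. For $R=F$, this subalgebra is $\Sol_\tau$.

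\subsection{Construction}

Let $V\subset F$ be a $\tau$-module and let $E=K(V)$, so that $\tau(E)=E$. The first lemma is a form of \cite[Lemma 1.8]{vdPS97}. We prove it by the counting argument familiar from the Nullstellensatz over $\C$.

\begin{lemma}\label{lem: constants}
Let $\Omega$ be a simple $\tau$-ring that extends $(E,\tau)$ and is finitely generated as an $E$-algebra. Then every element of $\Omega$ fixed by $\tau$ lies in $\C$.
\end{lemma}

\begin{proof}
Suppose that $\tau(c)=c$ and $c\notin\C$. For each $\lambda\in\C$, the element $c-\lambda$ generates a nonzero $\tau$-ideal, so it is a unit. The dimension of $\Omega$ over $E$ is at most countable, so the elements $(c-\lambda)^{-1}$ are linearly dependent over $E$. Clearing denominators shows that $c$ is a root of a nonzero polynomial over $E$. The monic such polynomial of least degree is unique, hence fixed by $\tau$, and so has its coefficients in $\C$. Factoring it over $\C$, we find that a product of units $c-\lambda$ is zero, which is absurd.
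\end{proof}

\begin{prop}\label{prop: PV}
There are a $\tau$-ring $\Omega$ extending $(E,\tau)$ and a finitely generated $K$-subalgebra $R\subset\Omega$, with $\tau(R)=R$ and $\Omega=E[R]$, such that $R$ is simple, contains $V$, and consists of $\tau$-finite elements.
\end{prop}

\begin{proof}
We may assume that $V\neq0$. Let $v$ be a column vector whose $n$ entries form a basis of $V$. Then $\tau(v)=Av$ with $A\in\GL_n(K)$. Let $X$ be an $n\times n$ matrix of indeterminates, and make $K[X,\det(X)^{-1}]$ into a $\tau$-ring by setting $\tau(X)=AX$. Let $R$ be a simple quotient of this ring, and let $U\in\GL_n(R)$ be the image of $X$. The entries of $U$ span a $\tau$-module, and so does $\det(U)^{-1}$. These elements generate $R$, so every element of $R$ is $\tau$-finite.

Let $\Omega$ be a simple quotient of the nonzero $\tau$-ring $E\otimes_KR$. The kernels of $E\to\Omega$ and $R\to\Omega$ are proper $\tau$-ideals, hence zero. We may thus regard $E$ and $R$ as subrings of $\Omega$, and $\Omega=E[R]$. The vector $U^{-1}v$ is fixed by $\tau$, so it lies in $\C^n$ by Lemma \ref{lem: constants}. Therefore $v\in U\C^n\subset R^n$.
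\end{proof}

\section{Auxiliary results}\label{sec: aux}

\subsection{A finite generation criterion}\label{sec: criterion}

It is well known that a Picard-Vessiot ring can be recovered from its fraction field as the set of solutions of linear equations; see \cite[Corollary 1.38]{vdPS03} for the differential case. We adapt the usual proof, which considers an ideal of denominators, by passing to radicals. Informally, part (a) says that $u$ satisfies a linear equation as soon as the poles of all its iterates lie on one hypersurface.

\begin{prop}\label{prop: criterion}
Let $V\subset F$ be a $\tau$-module and let $E=K(V)$.
\begin{itemize}
\item[{\rm (a)}] Let $u\in E$. If some finitely generated $K$-subalgebra of $E$ contains $\tau^j(u)$ for all $j\in\Z$, then $u\in\Sol_\tau$.
\item[{\rm (b)}] The ring $\Sol_\tau\cap E$ is contained in a finitely generated $K$-subalgebra of $E$.
\end{itemize}
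\end{prop}

\begin{proof}
Take $R\subset\Omega$ as in Proposition \ref{prop: PV}.

(a) The generators of the given subalgebra have a common denominator $h\in K[V]\setminus\{0\}$. Thus $\tau^j(u)\in K[V][1/h]$ for all $j$. Consider the following ideals of $R$:
$$
I_j=\{r\in R\mid r\,\tau^j(u)\in R\}\qquad\text{and}\qquad I=\bigcap_{j\in\Z}\sqrt{I_j}\,.
$$
Since $\tau(I_j)=I_{j+1}$, the ideal $I$ is a $\tau$-ideal. Since $K[V]\subset R$, each $I_j$ contains a power of $h$, so $h\in I$. As $R$ is simple, $I=R$. Hence $1\in I_0$, that is, $u\in R$. In particular, $u$ is $\tau$-finite.

(b) If $u\in\Sol_\tau\cap E$, the elements $\tau^j(u)$, $j\in\Z$, span a finite-dimensional $K$-subspace of $E$. So $u$ satisfies the hypothesis of (a), and the proof of (a) gives $u\in R$. It is therefore enough to find a finitely generated $K$-subalgebra of $E$ that contains $R\cap E$.

By the Nullstellensatz, the quotient of the finitely generated $E$-algebra $\Omega$ by a maximal ideal is a finite extension of $E$, say of degree $d$. Letting $\Omega$ act on this quotient by multiplication, we obtain a homomorphism of $E$-algebras $\rho\colon\Omega\to\mathrm M_d(E)$. Write $R=K[r_1,\ldots,r_m]$, and let $S\subset E$ be the $K$-algebra generated by the entries of $\rho(r_1),\ldots,\rho(r_m)$. Then $\rho(R)\subset\mathrm M_d(S)$. For $u\in R\cap E$, the matrix $\rho(u)$ is $u$ times the identity, whence $u\in S$.
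\end{proof}

\subsection{Constants and algebraic solutions}

Besides Theorem \ref{thm: SS}, we need only two properties of the fields in Cases \textbf{2S}, \textbf{2Q}, and \textbf{2M}. Both are known (for the second, see \cite[Lemma 4.9]{ADH}), and we include the standard arguments.

\begin{lemma}\label{lem: cases}
In Cases \textbf{2S}, \textbf{2Q}, and \textbf{2M}, let $\tau$ be either $\phi$ or $\s$.
\begin{itemize}
\item[{\rm (a)}] The automorphism $\tau$ is admissible.
\item[{\rm (b)}] If $f\in\Sol_\tau$ is algebraic over $K$, then $f\in K$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $h$, $q$, or $p$ be the parameter of $\tau$. Then $h\neq0$, $q$ is not a root of unity, and $p\geq2$.

(a) Clearly $\tau(K)=K$. Suppose that $\tau$ fixes some $y\in F\setminus\C$. After subtracting the constant term, we may assume that $y$ has leading term $ax^r$ with $a\neq0$ and $r\neq0$. In Case \textbf{2S}, the leading term of $\tau(y)-y$ is $arhx^{r-1}\neq0$. In the other cases, the leading term of $\tau(y)$ is $aq^rx^r$ or $ax^{pr}$, which differs from $ax^r$. This is a contradiction.

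(b) The $\tau^j(f)$, $j\in\Z$, are algebraic over $K$ and span a $\tau$-module. They therefore generate a finite extension $K(\theta)$ of $K$, and $K(\theta)=K(\tau(\theta))$. Write each of $\theta$ and $\tau(\theta)$ as a polynomial over $K$ in the other. Choose $z=x^{1/N}$, with $N=1$ in Case \textbf{2S}, such that $\C(z)$ contains the coefficients of these two polynomials and of the minimal polynomial $P(z,Y)$ of $\theta$ over $K$. Then
\begin{equation}\label{eq: cover}
\C(z,\theta)=\C(z,\tau(\theta))\,.
\end{equation}
We have $\tau(z)=t(z)$, where $t(z)$ is $z+h$, $q^{1/N}z$, or $z^p$. The minimal polynomial of $\tau(\theta)$ over $K$, hence also over $\C(z)$, is $P(t(z),Y)$. So \eqref{eq: cover} says that the connected branched covering of the $z$-sphere defined by $P$ is isomorphic to its pullback by $t$.

Set $Z=\C$ in Case \textbf{2S} and $Z=\C^*$ otherwise. Let $\Sigma$ be the finite set of branch points of this covering in $Z$. Since $t\colon Z\to Z$ is unramified, $t^{-1}(\Sigma)=\Sigma$. In Cases \textbf{2S} and \textbf{2Q}, the map $t$ is a bijection of $Z$ without finite orbits. In Case \textbf{2M}, we have $|t^{-1}(\Sigma)|=p|\Sigma|$. Thus $\Sigma$ is always empty. Now a connected finite covering of $\C$ is trivial, and one of $\C^*$ has the form $w\mapsto w^d$. Hence $\C(z,\theta)=\C(z^{1/d})$ for some $d\geq1$, with $d=1$ in Case \textbf{2S}. It follows that $\theta\in K$, and so $f\in K$.
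\end{proof}

\section{Proof of Theorem \ref{thm: main}}\label{sec: main}

In this section, $\C\subset K\subset F$ are arbitrary fields, and $\phi$ and $\s$ are commuting admissible automorphisms. We let $L\subset F$ denote the fraction field of $\Sol_\s$.

\begin{thm}\label{thm: transfer}
If $f\in\Sol_\phi$ is algebraic over $L$, then $f$ is a root of a monic polynomial with coefficients in $\Sol_\phi\cap\Sol_\s$.
\end{thm}

Let us first see how this gives the main result.

\begin{proof}[Proof of Theorem \ref{thm: main}]
In the three cases, $\phi$ and $\s$ commute, and they are admissible by Lemma \ref{lem: cases}(a). By Lemma \ref{lem: cases}(b), both $f$ and $g$ are transcendental over $K$. If they were algebraically dependent over $K$, then $f$ would be algebraic over $K(g)\subset L$. Theorems \ref{thm: transfer} and \ref{thm: SS} would then make $f$ algebraic over $K$, a contradiction.
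\end{proof}

We prove Theorem \ref{thm: transfer} first for elements of $L$, and then in general. Because the two automorphisms commute and preserve $K$, each integer power of one of them maps the modules for the other to modules of the same kind. In particular, $\phi(\Sol_\s)=\Sol_\s$, and hence $\phi(L)=L$.

\subsection{Quotients of solutions}

Here Proposition \ref{prop: criterion} is used twice, once for each operator.

\begin{prop}\label{prop: quotient}
One has $\Sol_\phi\cap L=\Sol_\phi\cap\Sol_\s$.
\end{prop}

\begin{proof}
Let $u\in\Sol_\phi\cap L$. We must show that $u\in\Sol_\s$. The elements $\phi^i(u)$, $i\in\Z$, span a $\phi$-module $V_0\subset L$. Write the members of a basis of $V_0$ as quotients of elements of $\Sol_\s$. The finitely many numerators and denominators lie in one $\s$-module $W\subset F$, and so $V_0\subset K(W)$. Since $\s(K(W))=K(W)$, the field $K(W)$ contains all the $\phi$-modules
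$$
V_j=\s^j(V_0)\,,\qquad j\in\Z\,.
$$
Let $E\subset K(W)$ be the field that they generate over $K$. A subextension of a finitely generated field extension is finitely generated \cite[Chapter V, \S14]{Bo}. Hence finitely many of the $V_j$ already generate $E$. Their sum $V$ is a $\phi$-module, and $E=K(V)$.

For every $j\in\Z$, we have $\s^j(u)\in V_j\subset\Sol_\phi\cap E$. By Proposition \ref{prop: criterion}(b), applied to $\phi$ and $V$, all the $\s^j(u)$ lie in one finitely generated $K$-subalgebra of $E$, hence of $K(W)$. By Proposition \ref{prop: criterion}(a), applied to $\s$ and $W$, we conclude that $u\in\Sol_\s$.
\end{proof}

\subsection{The general case}

It remains to descend to $L$, which we do by taking traces. Summing over conjugates is a standard device, used for equations of order one in \cite[Section 4.1]{ADHW}.

\begin{proof}[Proof of Theorem \ref{thm: transfer}]
Since $\phi(L)=L$, all the $\phi^i(f)$, $i\in\Z$, are algebraic over $L$. They span a $\phi$-module, so they generate a finite extension $M$ of $L$, and $\phi(M)=M$.

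The trace $\Tr\colon M\to L$ commutes with $\phi$. Indeed, if multiplication by $a\in M$ has matrix $B$ in an $L$-basis $(e_i)$, then multiplication by $\phi(a)$ has matrix $\phi(B)$ in the $L$-basis $(\phi(e_i))$. Being also $K$-linear, $\Tr$ sends each solution in $M$ of an equation \eqref{eq: linear} to a solution of the same equation. The powers of $f$ lie in the ring $\Sol_\phi$, so Proposition \ref{prop: quotient} gives
$$
\Tr(f^k)\in\Sol_\phi\cap L=\Sol_\phi\cap\Sol_\s\qquad\text{for all }k\geq1\,.
$$
Let $\chi\in L[Y]$ be the characteristic polynomial of multiplication by $f$ on $M$. It is monic and $\chi(f)=0$. By Newton's identities, its coefficients are polynomials over $\Q$ in the $\Tr(f^k)$. They therefore lie in the $K$-algebra $\Sol_\phi\cap\Sol_\s$.
\end{proof}

\end{document}
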